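# Replacement Paths under Two Edge Failures by Plain Vertex Elimination

Claude

*Autonomous unpublished manuscript*

## Abstract

The 2-Fault Replacement Paths problem (2FRP) takes a weighted directed graph without negative cycles and two vertices $s,t$, and asks for the $s$-$t$ distance after the deletion of each pair of edges. Vassilevska Williams, Woldeghebriel and Xu [FOCS'22] solved it on $n$-vertex graphs in $O(n^3\log^2 n)$ deterministic or $O(n^3\log n)$ randomized time. We obtain both bounds from a three-step deterministic algorithm that runs in $O(n^3\log n)$ time. The proof consists of one lemma about a Floyd–Warshall step and a count of recursive calls. The algorithm follows the elimination scheme of Harada and Terao, but it never lets a failing edge enter a shortcut, so it needs neither their first-edge labels nor their sparsification.

A variant handles integer weights in $\{-M,\ldots,M\}$ in $\tilde O(M^{0.615}n^{2.615})$ time. This reproves and improves the bounded-weight theorem of Vassilevska Williams, Woldeghebriel and Xu.

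## 1 Introduction

A shortest route through a network is useful only while its links keep working. The *Replacement Paths* problem (RP) prepares for the loss of one link: given a graph $G$ and vertices $s$ and $t$, it asks for the $s$-$t$ distance in $G\setminus\{e\}$ for each edge $e$. In the *$f$-Fault Replacement Paths* problem ($f$FRP), up to $f$ edges fail together, where $f$ is a constant.

Recomputing a shortest path for each relevant set of failures takes $O(n^{f+2})$ time. Vassilevska Williams, Woldeghebriel and Xu [VWX22, Theorem 1.1] were the first to do better, solving 2FRP in $O(n^3\log^2 n)$ deterministic or $O(n^3\log n)$ randomized time. When exactly one failure lies on the original shortest path, they call the distance sensitivity oracle of Bernstein and Karger [BK09]. When both do, they analyze the shapes of replacement paths and use dynamic programming and range minimum structures.

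The simplest proof we know of is due to Harada and Terao [HT26a], and it achieves $O(n^3)$ time. It eliminates vertices along a halving recursion, replacing the paths through them by shortcuts. A shortcut may begin with an edge that later fails. They therefore index distances by first edge, introduce an auxiliary vertex for each such edge, and keep a list of the $f+1$ best first edges for each pair of vertices. Four lemmas show that these distances obey a recurrence, that they determine the answers, that the truncated lists still determine the answers, and that truncated lists can be updated from truncated lists. This suggests a question.

> *Can 2FRP be solved in nearly cubic time without recording which paths use which edges?*

We show that it can.

**Theorem 1.1.** *On a Word-RAM with $O(\log n)$-bit words, 2FRP in $n$-vertex directed graphs with $O(\log n)$-bit integer weights and no negative cycles has a deterministic $O(n^3\log n)$ time algorithm.*

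This contains both bounds of [VWX22, Theorem 1.1]. In our algorithm a shortcut is a single number, and one short lemma takes the place of the four above. The only outside result used is the Bellman–Ford algorithm. The consequence drawn in [VWX22] for more failures also follows.

**Corollary 1.2.** *In the same setting, $f$FRP can be solved deterministically in $O(n^{f+1}\log n)$ time for every constant $f\ge2$.*

The contribution here is the proof rather than the bounds. The algorithms of [HT26a] are faster by a logarithmic factor for $f=2$, and by a factor of about $n$ for $f\ge3$.

The other algorithmic theorem of [VWX22] concerns small integer weights. For it, a variant of our recursion gives both a short proof and a better bound. Let $\omega<2.373$ be the matrix multiplication exponent, and let $\alpha=1/(4-\omega)<0.615$.

**Theorem 1.3.** *Let $G$ be an $n$-vertex directed graph with weights in $\{-M,\ldots,M\}$ and no negative cycles, and let $s,t$ be vertices. In $\tilde O(M^{\alpha}n^{2+\alpha})$ time, a randomized algorithm builds a data structure of size $O(n^2\log n)$ that returns $d_{G\setminus\{e_1,e_2\}}(s,t)$ for any edges $e_1,e_2$ in $O(\log n)$ time. With high probability all of its answers are correct.*

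Theorem 1.3 implies [VWX22, Theorem 1.3] at every point of its trade-off. The pre-processing bound there is at least $Mn^{2.8729}$ in general, and at least $M^{0.3544}n^{2.7778}+Mn^{2.5794}\ge M^{0.67}n^{2.67}$ for positive weights. The best earlier bound we know for directed 2FRP with weights in $\{-M,\ldots,M\}$ is $\tilde O(Mn^{2.8716})$, due to Chechik and Zhang [CZ24].

**Related work.** The closest work is [HT26a], and the use of vertex elimination along a halving recursion for $f$FRP is theirs. The general method of dividing a set of queries while shrinking the graph to the vertices they mention goes back at least to Eppstein [Epp94]; see also [PSS19]. Sharing Floyd–Warshall steps [Flo62] among all single-vertex deletions by divide and conquer is folklore. It is also standard that one failure may be assumed to lie on a fixed shortest path. Our observation is that this last fact makes elimination fast enough without any labels.

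For undirected graphs, Chi, Duan, Wang and Xie [CDWX25] solve 3FRP in $\tilde O(n^3)$ time, and Nogler and Vassilevska Williams [NV26] reduce 2FRP to single-source replacement paths. Combinatorial algorithms for unweighted directed graphs appear in [CZ24, HT26b].

Directed RP is subcubically equivalent to All-Pairs Shortest Paths (APSP) [VW18], which was long taken as evidence that cubic time is needed. Alman and Vassilevska Williams [AV26] have since given a truly subcubic APSP algorithm, so we make no claim of optimality. A reduction from directed 2FRP to APSP with general weights is announced, with details deferred, in [HT26a, Section 4].

## 2 Preliminaries

The input $G=(V,E)$ is a simple directed graph with $n\ge2$ vertices and no negative cycles. Its weights are $O(\log n)$-bit integers. For a graph $H$ without negative cycles, $d_H(x,y)$ is the least weight of a walk from $x$ to $y$, or $\infty$ if there is none. A finite distance is attained by a simple path. We write $H\setminus F$ for the deletion of a set of edges and $H-U$ for the deletion of a set of vertices.

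As in [VWX22], the output of $f$FRP may be implicit: it is a table from which $d_{G\setminus F}(s,t)$ can be read for every $F$ with $|F|\le f$. The notation $\tilde O$ hides $n^{o(1)}$ factors. "With high probability" means with probability at least $1-n^{-C}$ for any prescribed constant $C$.

## 3 Technical Overview

One way to compute $d_{G\setminus F}(s,t)$ is to eliminate vertices one by one, adding a shortcut for each two-edge path through the eliminated vertex. This process does not read an edge until it eliminates one of its endpoints. We may therefore eliminate everything except $s$, $t$ and the endpoints of $F$ first, and delete $F$ afterwards. Many sets $F$ can then share the same eliminations.

To organize the sharing, number the vertices and group the sets $F$ by the residues of their endpoints modulo $m$, for $m=1,2,4,\ldots$. Each group needs only $O(n/m)$ vertices, so its graph can be obtained from that of the enclosing group in $O((n/m)^3)$ time.

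Two edges have four endpoints. This gives $m^4$ groups and $O(n^4)$ total time, which is no gain. Harada and Terao keep only the two tails, which gives $m^2$ groups but lets failing edges enter the shortcuts.

We keep all four endpoints and *number the vertices along a shortest $s$-$t$ path*. One failed edge is then $(i,i+1)$, and the residue of $i$ determines that of $i+1$. There are only $m^3$ groups, so each value of $m$ costs $O(n^3)$.

Section 4 carries this out and contains the whole proof of Theorem 1.1. Section 5 is needed only for Theorem 1.3.

## 4 An $O(n^3\log n)$ Time Algorithm for Weighted Graphs

### 4.1 Eliminating a Vertex

The graphs in this section have two kinds of edges: *original edges*, which come from $G$, and *shortcuts*. Their weights are stored in separate matrices $w$ and $c$, with $\infty$ marking an absent edge. A shortcut may be parallel to an original edge, and only original edges are ever deleted as failures. The graph $G$ itself has no shortcuts.

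To *eliminate* a vertex $z$, set
$$
c(x,y)\leftarrow\min\Big\{c(x,y),\ \min\{w(x,z),c(x,z)\}+\min\{w(z,y),c(z,y)\}\Big\}
$$
for all distinct $x,y\ne z$, and then remove $z$ and its edges. In a $k$-vertex graph this takes $O(k^2)$ operations.

**Lemma 4.1.** *Let $H$ have no negative cycles, and let $H'$ result from eliminating $z$. Then $H'$ has no negative cycles, and*
$$d_{H'\setminus F}(x,y)=d_{H\setminus F}(x,y)$$
*for all vertices $x,y$ of $H'$ and every set $F$ of original edges of $H'$.*

*Proof.* No edge of $F$ touches $z$. Hence each edge of $H'\setminus F$ is either an edge of $H\setminus F$ or stands for a two-edge path through $z$ in $H\setminus F$. So every walk in $H'\setminus F$ expands to a walk in $H\setminus F$ with the same ends and weight. This proves "$\ge$", and with $F=\emptyset$ it rules out negative cycles.

For "$\le$", take a simple shortest $x$-$y$ path in $H\setminus F$. If it contains $p\to z\to q$, replace these two edges by the shortcut from $p$ to $q$, which is no heavier and is not in $F$. All its other edges survive in $H'\setminus F$, and their weights have not increased. ∎

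### 4.2 The Recursion

Use Bellman–Ford to find a simple shortest $s$-$t$ path $P$ in $O(n^3)$ time. If there is none, every answer is $\infty$. Otherwise, name the vertices $0,\ldots,n-1$ so that $P$ visits $0,1,2,\ldots$ in order.

Failures that miss $P$ leave the distance unchanged. Every other set of at most two failures has the form
$$F(i,u,v)=\{(i,i+1),(u,v)\}\cap E .$$
The following procedure, started as $\mathrm{Solve}(G,1,0,0,0)$, fills a table $T$ with the answers for these sets.

> **$\mathrm{Solve}(H,m,i,u,v)$**
>
> 1. Eliminate from $H$ every vertex that is not congruent modulo $m$ to any of $s,\ t,\ i,\ i+1,\ u,\ v$.
> 2. If $m\ge n$, set $T[i,u,v]\leftarrow d_{H\setminus F(i,u,v)}(s,t)$ using Bellman–Ford, and return.
> 3. For each of the eight triples $(i',u',v')\in\{i,i+m\}\times\{u,u+m\}\times\{v,v+m\}$, call $\mathrm{Solve}(\text{a copy of }H,\,2m,\,i',u',v')$.

### 4.3 Putting It All Together

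*Proof of Theorem 1.1.* Let $N<2n$ be the least power of two with $N\ge n$. For each $m=1,2,4,\ldots,N$, there is exactly one call for each triple in $\{0,\ldots,m-1\}^3$.

*Correctness.* Consider the call with modulus $N$ and triple $(i,u,v)$. Its ancestor with modulus $m$ has a triple congruent to $(i,u,v)$ modulo $m$. Thus $s$, $t$ and the endpoints of $F(i,u,v)$ are never eliminated in this call or its ancestors. Applying Lemma 4.1 to each elimination gives
$$T[i,u,v]=d_{G\setminus F(i,u,v)}(s,t).$$

*Running time.* After Step 1, the vertices of $H$ lie in at most six residue classes, so there are at most $6N/m$ of them. A call with modulus $m$ therefore receives at most $12N/m$ vertices, and it performs $O((N/m)^3)$ operations outside its recursive calls. The total is
$$\sum_{m=1,2,4,\ldots,N} m^3\cdot O\big((N/m)^3\big)=O(n^3\log n).$$

*Word size.* Once a set $Z$ has been eliminated, $c(x,y)$ depends only on the subgraph of $G$ induced by $Z\cup\{x,y\}$. Apply Lemma 4.1 to the same eliminations in that subgraph, with $F=\{(x,y)\}\cap E$. It shows that $c(x,y)$ is a distance in a subgraph of $G$. So every finite weight has $O(\log n)$ bits, and each operation takes constant time. ∎

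The table answers each query in constant time. One scan also reduces it to the usual output of size $O(n^2)$. For each edge $e=(i,i+1)$ of $P$, keep $T[i,i,i+1]=d_{G\setminus\{e\}}(s,t)$ and the entries $T[i,u,v]$ that differ from it. Each such $(u,v)$ lies on every shortest $s$-$t$ path of $G\setminus\{e\}$, so there are fewer than $n$ of them.

*Proof of Corollary 1.2.* We use induction on $f$, starting from Theorem 1.1. For $f\ge3$, find a simple shortest $s$-$t$ path $P$ in $O(n^3)$ time; if there is none, all answers are $\infty$. Solve $(f-1)$FRP in $G\setminus\{e\}$ for each of the fewer than $n$ edges $e$ of $P$. A set of failures either misses $P$ or is covered by one of these instances. The time is $O(n^3)+n\cdot O(n^f\log n)$. ∎

## 5 A Subcubic Time Algorithm for Bounded Integer Weights

The recursion above has $N^3$ leaves, so it cannot be subcubic. For Theorem 1.3 we first treat two *vertex* failures, which need only two indices, and then reduce edge failures to them. We use one published result.

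**Theorem 5.1** (Zwick [Zwi02]). *All distances in a $k$-vertex directed graph with weights in $\{-W,\ldots,W\}$ and no negative cycles can be computed in $\tilde O(W^{\alpha}k^{2+\alpha})$ time, correctly with probability at least $2/3$.*

For $W\ge k^{3-\omega}$ this bound is at least $k^3$, and Floyd–Warshall attains it. We repeat each call $O(\log n)$ times and take the majority answer, so that with high probability all calls are correct.

### 5.1 Two Failed Vertices

We remove many vertices with one APSP computation, an idea mentioned in [HT26a, Section 4]. To control the weights we retain a random sample of vertices, as in [Zwi02] and in the compression step of Grandoni and Vassilevska Williams [GV20].

**Lemma 5.2.** *If $G$ has weights in $\{-M,\ldots,M\}$, then the distances $d_{G-\{u,v\}}(s,t)$ for all $u,v\in V\setminus\{s,t\}$, including $u=v$, can be computed in $\tilde O(M^{\alpha}n^{2+\alpha})$ time with high probability.*

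*Proof.* Name the vertices $0,\ldots,n-1$, and let $N$ be the least power of two with $N\ge n$. Draw vertices $r_1,\ldots,r_n$ independently and uniformly. For $m=1,2,4,\ldots,N$, put $L_m=\lceil\gamma m\ln n\rceil$, where $\gamma$ is a large constant. For residues $a,b$ modulo $m$, put
$$K_m(a,b)=\{s,t\}\cup\{x\in V: x\equiv a\text{ or }x\equiv b \pmod m\}\cup\{r_1,\ldots,r_{\lceil n/m\rceil}\}.$$
This set has $O(n/m)$ vertices. For $m\ge2$ it is contained in $K_{m/2}(a,b)$, where the arguments are read modulo $m/2$.

*Algorithm.* We build a graph $H_m(a,b)$ on each set $K_m(a,b)$, starting with $H_1(0,0)=G$. Let $m\ge2$ and $K=K_m(a,b)$. For distinct $x,y\in K$, let $\delta(x,y)$ be the least weight of an $x$-$y$ walk in $H_{m/2}(a,b)$ with no inner vertex in $K$. The graph $H_m(a,b)$ has an edge $(x,y)$ of weight $\delta(x,y)$ exactly when $|\delta(x,y)|\le ML_m$. Every edge stands for a walk in the previous graph, so no negative cycles arise.

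For each pair $u,v$, we output the $s$-$t$ distance in $H_N(u,v)-\{u,v\}$, a graph of constant size.

*Running time.* To compute $\delta$, split each vertex of $K$ in $H_{m/2}(a,b)$ into a source carrying its outgoing edges and a sink carrying its incoming edges, and apply Theorem 5.1. This takes
$$\tilde O\big((ML_m)^{\alpha}(n/m)^{2+\alpha}\big)=\tilde O\big(M^{\alpha}n^{2+\alpha}/m^2\big)$$
time. There are $m^2$ pairs $(a,b)$ and $O(\log n)$ values of $m$, which gives the stated bound.

*Correctness.* Fix $u,v$, and write $H_m=H_m(u,v)$ and $K_m=K_m(u,v)$. Every $K_m$ contains $u$ and $v$. By induction on $m$, each finite $\delta(x,y)$ with $x,y\notin\{u,v\}$ is therefore the weight of an $x$-$y$ walk in $G-\{u,v\}$. So the output is never too small.

Suppose that the true distance is finite. Fix a simple shortest $s$-$t$ path $Q$ in $G-\{u,v\}$, independently of the sample. A given run of $L_m$ consecutive vertices of $Q$ avoids $r_1,\ldots,r_{\lceil n/m\rceil}$ with probability at most
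$$(1-L_m/n)^{n/m}\le n^{-\gamma}.$$
There are $O(n^3\log n)$ choices of $u$, $v$, $m$ and the run, so with high probability every run is hit. Assume that this happens.

We claim that if $x,y$ are consecutive vertices of $K_m$ along $Q$, then $H_m$ has an edge $(x,y)$ whose weight is the weight $\ell$ of the subpath $Q[x,y]$. This is clear for $m=1$. For $m\ge2$, the vertices of $K_{m/2}$ cut $Q[x,y]$ into pieces, and by induction each piece is represented by an edge of $H_{m/2}$. Hence $\delta(x,y)\le\ell$. Equality holds because $Q[x,y]$ is a shortest path in $G-\{u,v\}$. Since every run is hit, $Q[x,y]$ has at most $L_m$ edges. Thus $|\ell|\le ML_m$, and the edge is kept.

For $m=N$, the claim gives an $s$-$t$ path in $H_N-\{u,v\}$ with the weight of $Q$. ∎

### 5.2 Putting It All Together

The passage to edge failures adapts the random subgraph technique of Weimann and Yuster [WY13].

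*Proof of Theorem 1.3.* In one *trial*, color each edge of $G$ red independently with probability $1/2$. Build a graph $G'$ on $2n$ vertices as follows. For each $x\in V$, add a vertex $x'$ and an edge $(x,x')$ of weight $0$. Replace each red edge $(x,y)$ by an edge $(x',y)$ of the same weight.

Walks in $G'$ between vertices of $V$ correspond to walks in $G$ of the same weight, so $G'$ has no negative cycles. Deleting $x'$ corresponds to deleting all red edges that leave $x$. Apply Lemma 5.2 to $G'$, and store the coloring and the resulting table in $O(n^2)$ space. The pre-processing consists of $\Theta(\log n)$ independent trials.

Consider a query $e_1,e_2$, with tails $x_1,x_2$. We return the minimum of $d_{G'-\{x_1',x_2'\}}(s,t)$ over the trials in which both edges are red, or $\infty$ if there is no such trial. Each candidate is a distance in a subgraph of $G\setminus\{e_1,e_2\}$, so the answer is never too small.

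If the true distance is finite, fix a simple shortest $s$-$t$ path $Q$ in $G\setminus\{e_1,e_2\}$. At most two edges of $Q$ leave $x_1$ or $x_2$. With probability at least $1/16$, these edges are not red while $e_1$ and $e_2$ are. In such a trial $Q$ survives, and the candidate is exact. There are at most $n^4$ queries, so with a large enough constant in the number of trials, with high probability every query with a finite answer has such a trial. ∎

## References

[AV26] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[BK09] A. Bernstein and D. Karger. A nearly optimal oracle for avoiding failed vertices and edges. In *Proc. STOC*, pages 101–110, 2009.

[CDWX25] S. Chi, R. Duan, B. Wang, and T. Xie. Undirected 3-fault replacement path in nearly cubic time. In *Proc. ICALP*, 2025.

[CZ24] S. Chechik and T. Zhang. Faster algorithms for dual-failure replacement paths. In *Proc. ICALP*, 2024. arXiv:2404.13907.

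[Epp94] D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. *J. Algorithms*, 17(2):237–250, 1994.

[Flo62] R. W. Floyd. Algorithm 97: Shortest path. *Commun. ACM*, 5(6):345, 1962.

[GV20] F. Grandoni and V. Vassilevska Williams. Faster replacement paths and distance sensitivity oracles. *ACM Trans. Algorithms*, 16(1):15:1–15:25, 2020.

[HT26a] K. Harada ⓡ T. Terao. A simple optimal algorithm for directed multi-failure replacement paths. arXiv:2611.29061, 2026.

[HT26b] K. Harada ⓡ T. Terao. Simplified and faster algorithms for the directed single/dual-failure replacement paths via modulo-layer hitting sets. arXiv:2610.24817, 2026.

[NV26] J. Nogler and V. Vassilevska Williams. Undirected replacement paths: Dual fault reduces to single source. arXiv:2605.02114, 2026.

[PSS19] R. Peng, B. Sandlund, and D. D. Sleator. Optimal offline dynamic 2, 3-edge/vertex connectivity. In *Proc. WADS*, 2019. arXiv:1708.03812.

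[VW18] V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *J. ACM*, 65(5):1–38, 2018.

[VWX22] V. Vassilevska Williams, E. Woldeghebriel, and Y. Xu. Algorithms and lower bounds for replacement paths under multiple edge failures. In *Proc. FOCS*, 2022. arXiv:2209.07016.

[WY13] O. Weimann and R. Yuster. Replacement paths and distance sensitivity oracles via fast matrix multiplication. *ACM Trans. Algorithms*, 9(2), 2013.

[Zwi02] U. Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. *J. ACM*, 49(3):289–317, 2002.
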